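\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\corr}{{}_1\phi_1\!\left(\genfrac{}{}{0pt}{}{q^{-n}}{0};q,-x\right)}

\title[$q$-additive convolution via Rolle's theorem]{Real Roots of the Corrected $q$-Additive Finite Free Convolution via Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

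\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Mart\'{\i}nez-Finkelshtein, Morales, and Perales: after a fixed correction, the $q$-additive finite free convolution of two polynomials with $q$-separated real zeros is real-rooted, and positivity of the zeros is preserved together with the bound on the logarithmic mesh.

The proof uses no preservation theorem for multiplicative convolutions. Instead, we turn the dilation $x\mapsto qx$ into a first-order differential operator in an auxiliary variable. Rolle's theorem and the intermediate value theorem then reduce the statement to the classical theorem of Walsh. The same argument bounds the logarithmic mesh when the zeros have both signs, and yields the preservation of strict interlacing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The additive and multiplicative finite free convolutions $\boxplus_n$ and $\boxtimes_n$, see \cite{MSS}, owe much of their usefulness to the theorems of Walsh \cite{Walsh} and Szeg\H{o} \cite{Szego} on the location of their zeros. Both operations have $q$-analogs, for which the natural inputs are polynomials whose zeros are spaced at least as widely as a geometric progression of ratio $q$. Lamprecht \cite{Lamprecht} extended Szeg\H{o}'s theorem to the $q$-multiplicative convolution $\boxtimes_{n,q}$. For zeros of one sign, his argument was streamlined by Leake and Ryder \cite{LR}.

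The $q$-additive convolution $\boxplus_{n,q}$ is due to Mart\'{\i}nez-Finkelshtein, Morales, and Perales \cite{MMP}. It can produce non-real zeros, even from well-spaced inputs $p$ and $r$. Their main theorem \cite[Theorem 4.8]{MMP} says that for such inputs the corrected polynomial
\begin{equation}\label{eq:corrected}
\corr\boxtimes_{n,q}\left(p\boxplus_{n,q}r\right)
\end{equation}
is real-rooted, and that it has positive zeros and logarithmic mesh $<q$ whenever $p$ and $r$ do. Their proof expresses \eqref{eq:corrected} through $\boxplus_n$, $\boxtimes_n$, $\boxtimes_{n,q}$, and two auxiliary polynomials $U_n$ and $V_n$. The zeros of $U_n$ and $V_n$ are located by two separate inductions. The conclusion is then drawn from the theorems of Lamprecht, Walsh, and Szeg\H{o}, and from the mesh theorem of Katkova, Shapiro, and Vishnyakova \cite{KSV}. We know of no other proof.

Our goal is to show that, among these results on zeros, Walsh's theorem suffices. We keep from \cite[Proposition 4.5]{MMP} the rescaling of coefficients, denoted here by $\B$, that converts $\boxplus_{n,q}$ into $\boxplus_n$. To pass between a polynomial and its rescaling, we use two families of polynomials in an auxiliary variable $y$, which satisfy
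\[
Q_{qx}=Q_x-x\,Q_x' \qquad\text{and}\qquad R_x=R_{qx}+x\,R_{qx}' .
\]
The first relation and Rolle's theorem show that each sign change of $p$ along a geometric progression forces a real zero of $\B p$. The second relation makes the zeros of $R_x$ and $R_{qx}$ interlace, and this produces the zeros of \eqref{eq:corrected} one at a time, with the required spacing. Thus the theorems of Lamprecht, Szeg\H{o}, and Katkova--Shapiro--Vishnyakova are not needed, nor is the analysis of $U_n$ and $V_n$.

The conclusion is slightly stronger than in \cite{MMP}. The inputs need only satisfy the non-strict mesh bound, and the output satisfies the strict one even when it has zeros of both signs. We also recover the interlacing result \cite[Theorem 4.9]{MMP}.

Our contribution lies in the proofs, and the intermediate statements have precedents. Corollary~\ref{cor:forward} is essentially the step that \cite{MMP} obtains by applying Lamprecht's theorem to $U_n$. Proposition~\ref{prop:backward}, with a non-strict mesh bound, is among the consequences of that theorem given in \cite[Section 2.2]{Lamprecht}. Its real-rootedness part also follows from the P\'olya--Schur theorem, see Dimitrov and Shapiro \cite[Theorem 2.3]{DS}. The techniques are classical. Rolle's theorem combined with a parity count is the usual route to Descartes' rule of signs, and in our setting it reflects the variation diminishing property of exponential kernels \cite{Schoenberg}. Following the zeros of a one-parameter family is a known way to prove composition theorems, compare \cite[Section 3]{Branden}.

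Section~\ref{sec:prelim} fixes the notation and collects the classical facts that we use. Section~\ref{sec:additive} contains the proof of the main theorem, followed by the result on interlacing. To keep the paper self-contained, Appendix~\ref{app:walsh} recalls a short proof of Walsh's theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zero interlacing and mesh}\

We fix $q\in(0,1)$. Let $\P_n$ be the space of real polynomials of degree at most $n$, and let $\P_n(K)$ consist of those whose zeros all lie in $K\subset\R$. By convention, the zero polynomial belongs to every class defined in this subsection, so that $\P_n(\R)$ is closed under limits of coefficients. Zeros are always counted with multiplicity, and those of a real-rooted polynomial $p$ are listed as $\lambda_1(p)\le\lambda_2(p)\le\cdots$.

\begin{definition}[Logarithmic mesh]
The zeros of $p\in\P_n(\R)$ are \textbf{$q$-separated} if any two nonzero zeros $\lambda_i(p)$, $\lambda_j(p)$, $i\ne j$, of the same sign and with $|\lambda_i(p)|\le|\lambda_j(p)|$, satisfy
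\[
\lambda_i(p)/\lambda_j(p)\le q .
\]
We write $\overline{\P_n^q}(K)$ for the set of $p\in\P_n(K)$ with this property, and $\P_n^q(K)$ for the subset on which all these inequalities are strict. The largest of the ratios above is the \textbf{logarithmic mesh} of $p$.
\end{definition}

For $K=\R_{>0}$ these are the classes defined in \cite{MMP}. For $K=\R$ they are the classes of \cite{Lamprecht}, in which a zero at the origin may have any multiplicity.

\begin{definition}[Interlacing]
Let $p$ and $g$ be real-rooted, with $\deg p=d\ge1$ and $\deg g\in\{d-1,d\}$. We write $p\prec g$, and say that $g$ \textbf{strictly interlaces} $p$, if
\[
\lambda_1(p)<\lambda_1(g)<\lambda_2(p)<\lambda_2(g)<\cdots .
\]
\end{definition}

\subsection{\texorpdfstring{$q$-Derivative and Euler's product}{q-Derivative and Euler's product}}\

We put $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$ and normalize the \textbf{$q$-derivative} by $\D_qx^k:=(1-q^k)x^{k-1}$. Equivalently, for every polynomial $f$,
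\begin{equation}\label{eq:dq}
f(qx)=f(x)-x\,\D_qf(x).
\end{equation}
The only $q$-series identity that we need is Euler's expansion \cite[\S1.3]{GR},
\begin{equation}\label{eq:euler}
\prod_{j=0}^\infty(1+q^jz)=\sum_{k=0}^\infty\frac{q^{\binom k2}}{(q;q)_k}\,z^k,\qquad z\in\C .
\end{equation}

\subsection{Three classical facts}\

For a real polynomial $F\not\equiv0$, let $Z(F)$ be the number of its zeros in $(0,\infty)$.

\begin{lemma}[Rolle]\label{lem:rolle}
If $t>0$, then $Z(F-tF')\ge Z(F)$.
\end{lemma}

\begin{proof}
The function $e^{-y/t}F(y)$ has $Z(F)$ positive zeros and tends to $0$ as $y\to+\infty$. By Rolle's theorem, its derivative $-t^{-1}e^{-y/t}(F-tF')$ has at least $Z(F)$ positive zeros.
\end{proof}

\begin{lemma}[Hermite--Poulain]\label{lem:HP}
Let $F$ be real-rooted of degree $d\ge1$, and let $t>0$. Then $F+tF'$ is real-rooted, and each of its zeros of multiplicity $m\ge2$ is a zero of $F$ of multiplicity $m+1$. If the zeros of $F$ are simple, then $F+tF'\prec F$.
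\end{lemma}

\begin{proof}
Let $\mu_1<\dots<\mu_l$ be the distinct zeros of $F$, with multiplicities $m_1,\dots,m_l$. Then $F+tF'$ vanishes at $\mu_i$ to order exactly $m_i-1$. Moreover,
\[
\frac{F(y)+tF'(y)}{F(y)}=1+t\sum_{i=1}^l\frac{m_i}{y-\mu_i}
\]
changes sign in each of the $l$ intervals $(-\infty,\mu_1),(\mu_1,\mu_2),\dots,(\mu_{l-1},\mu_l)$. This accounts for all $d$ zeros, so the last $l$ of them are simple.
\end{proof}

\begin{lemma}[Walsh \cite{Walsh}; see Appendix~\ref{app:walsh}]\label{lem:walsh}
If $P,S\in\P_n(\R)$, then their \textbf{additive finite free convolution}
\begin{equation}\label{eq:walsh}
[P\boxplus_nS](y):=\frac1{n!}\sum_{k=0}^nP^{(k)}(y)\,S^{(n-k)}(0)
\end{equation}
belongs to $\P_n(\R)$.
\end{lemma}

\section{\texorpdfstring{$q$-Additive Convolution}{q-Additive Convolution}}\label{sec:additive}

\subsection{Definition and properties}\

It is convenient to write polynomials $p,r\in\P_n$ in the form
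\begin{equation}\label{eq:coeff}
p(x)=\sum_{k=0}^na_k\frac{x^k}{(q;q)_k},\qquad r(x)=\sum_{k=0}^nb_k\frac{x^k}{(q;q)_k},
\end{equation}
so that $a_k=(\D_q^kp)(0)$.

\begin{definition}[\cite{MMP}]
The \textbf{$q$-additive finite free convolution} of $p$ and $r$ is\footnote{\,The formula printed in \cite[Definition 4.1]{MMP} has an extra factor $(-1)^k$ in the coefficient of $x^{n-k}$, which would only reflect the zeros in the origin. We use the sign that agrees with the identity $p\boxplus_{n,q}x^n=p$ and with Proposition 4.3, Example 4.4, and Theorem 4.8 of that paper.}
\begin{equation}\label{eq:qadd}
[p\boxplus_{n,q}r](x):=\frac1{(q;q)_n}\sum_{m=0}^nc_m\frac{x^m}{(q;q)_m},\qquad c_m:=\sum_{i+j=n+m}a_ib_j .
\end{equation}
\end{definition}

If $\deg p+\deg r<n$, this polynomial vanishes identically. Otherwise its degree is $\deg p+\deg r-n$, and its leading coefficient has the same sign as that of the product $pr$.

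We define two linear operators by
\[
\B[x^k]:=\frac{(q;q)_k}{k!}\,y^k,\qquad \G[x^k]:=q^{\binom k2}x^k .
\]
Both preserve the degree and the order of vanishing at the origin, and both commute with a change of sign of the variable.

The operator $\G$ is the correction in \eqref{eq:corrected}. Indeed, by definition,
\[
\Big(\sum_{k=0}^nu_kx^k\Big)\boxtimes_{n,q}\Big(\sum_{k=0}^nv_kx^k\Big)=\sum_{k=0}^n\frac{(q;q)_k}{(q^{-n};q)_k}\,u_kv_kx^k ,
\]
and the ${}_1\phi_1$ polynomial has coefficients $u_k=q^{\binom k2}(q^{-n};q)_k/(q;q)_k$. Hence \eqref{eq:corrected} equals $\G(p\boxplus_{n,q}r)$.

Next, $\B p=\sum a_ky^k/k!$ and $\B r=\sum b_ky^k/k!$. Comparing \eqref{eq:walsh} with \eqref{eq:qadd}, we obtain the relation behind \cite[Proposition 4.5]{MMP}:
\begin{equation}\label{eq:conj}
(q;q)_n\,\B(p\boxplus_{n,q}r)=\sum_{m=0}^nc_m\frac{y^m}{m!}=n!\,(\B p\boxplus_n\B r).
\end{equation}

\subsection{Preservation of real roots}\

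In view of \eqref{eq:conj}, we have to pass from $p$ to $\B p$, and then from $\B h$ to $\G h$. The first step is a rule of signs along a geometric progression.

\begin{proposition}\label{prop:signs}
Let $p$ be a real polynomial with $p(0)\ne0$, and let $\xi>0$. If $p(\xi q^m)\,p(\xi q^{m+1})<0$ for $N$ values of $m\in\Z$, then $Z(\B p)\ge N$.
\end{proposition}

\begin{proof}
Let $d=\deg p$, and consider the polynomials in $y$
\[
Q_x(y):=\sum_{k=0}^d(\D_q^kp)(x)\,\frac{y^k}{k!},\qquad x\ge0 .
\]
They have degree $d$ and a common leading coefficient, since $\D_q^dp$ is a nonzero constant. Moreover,
\[
Q_0=\B p,\qquad Q_x(0)=p(x),\qquad Q_{qx}=Q_x-x\,Q_x',
\]
where the last identity is \eqref{eq:dq} applied to each $\D_q^kp$.

By Lemma~\ref{lem:rolle}, $Z(Q_{qx})\ge Z(Q_x)$ for $x>0$. If $p(x)p(qx)<0$, then $Q_x$ and $Q_{qx}$ have opposite signs at $0$ and the same sign near $+\infty$. In that case $Z(Q_x)$ and $Z(Q_{qx})$ have different parity, so the inequality is strict. It follows that $Z(Q_{\xi q^m})\ge N$ for all large $m$.

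Letting $m\to+\infty$, we see by continuity of the zeros that $\B p$ has at least $N$ zeros in $[0,\infty)$. None of them is at the origin, because $(\B p)(0)=p(0)\ne0$.
\end{proof}

\begin{corollary}\label{cor:forward}
If $p\in\overline{\P_n^q}(\R)$, then $\B p\in\P_n(\R)$.
\end{corollary}

\begin{proof}
We may assume that $p(0)\ne0$. Indeed, a factor $x^l$ can be replaced by $\prod_{j=1}^l(x-\varepsilon^j)$, which keeps the zeros $q$-separated for small $\varepsilon>0$, and we can then let $\varepsilon\to0$.

Choose $\xi>0$ such that no $\xi q^m$ is a zero of $p$. Each interval $(\xi q^{m+1},\xi q^m)$ contains at most one zero of $p$, so Proposition~\ref{prop:signs} gives $Z(\B p)\ge Z(p)$. The same argument applied to $p(-x)$ takes care of the negative zeros. Since $\deg\B p=\deg p$, all zeros of $\B p$ are real.
\end{proof}

The second step gives real-rootedness and the mesh bound at once.

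\begin{proposition}\label{prop:backward}
If $h\in\P_n$ and $\B h\in\P_n(\R)$, then $\G h\in\P_n^q(\R)$.
\end{proposition}

\begin{proof}
We may assume that $H:=\B h$ is monic of degree $d\ge1$. For $x\ge0$, put
\begin{equation}\label{eq:R}
R_x(y):=\sum_{k=0}^d\frac{q^{\binom k2}x^k}{(q;q)_k}\,H^{(k)}(y)=\lim_{M\to\infty}\prod_{j=0}^M\Big(1+q^jx\frac{d}{dy}\Big)H(y),
\end{equation}
where the second equality follows from \eqref{eq:euler}. These are monic polynomials in $y$ of degree $d$, and
\[
R_0=H,\qquad R_x(0)=(\G h)(x),\qquad R_x=R_{qx}+x\,R_{qx}' .
\]
By Lemma~\ref{lem:HP} and the product in \eqref{eq:R}, every $R_x$ is real-rooted. Thus $y_j(x):=\lambda_j(R_x)$, $1\le j\le d$, are continuous real functions on $[0,\infty)$, and each zero of $y_j$ is a zero of $\G h$.

For $x>0$ the zeros of $R_x$ are simple: by Lemma~\ref{lem:HP}, a multiple zero would be a zero of $R_{q^kx}$ of multiplicity at least $k+2$ for every $k$. The same lemma now gives $R_x\prec R_{qx}$, and in particular
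\begin{equation}\label{eq:branches}
y_j(qx)<y_{j+1}(x),\qquad x>0,\quad 1\le j<d .
\end{equation}
Furthermore, $y_d(x)<0$ for large $x$, because by \eqref{eq:R} each coefficient of $R_x$ is a polynomial in $x$ with positive leading coefficient.

Let $y_l(0),\dots,y_d(0)$ be the positive zeros of $H$, if there are any. By the intermediate value theorem, $y_d(x_d)=0$ for some $x_d>0$. Suppose that $l\le j<d$ and that we have found $x_{j+1}>0$ with $y_{j+1}(x_{j+1})=0$. By \eqref{eq:branches},
\[
y_j(qx_{j+1})<0<y_j(0),
\]
so $y_j$ vanishes at some point $x_j\in(0,qx_{j+1})$. In this way we obtain $Z(H)$ positive zeros $x_l,\dots,x_d$ of $\G h$, with $x_j/x_{j+1}<q$.

Applying this to $h(-x)$, we find as many strictly $q$-separated negative zeros of $\G h$ as $H$ has negative zeros. Finally, $\G h$ and $H$ vanish to the same order at the origin. We have therefore found all $d$ zeros of $\G h$.
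\end{proof}

The main result follows. It contains both assertions of \cite[Theorem 4.8]{MMP}.

\begin{theorem}[Preservation of real roots]\label{thm:main}
For $p,r\in\P_n$, the following implications hold:
\begin{enumerate}
\item[(i)] $p,r\in\overline{\P_n^q}(\R)\ \Rightarrow\ \corr\boxtimes_{n,q}(p\boxplus_{n,q}r)\in\P_n^q(\R)$;
\item[(ii)] $p,r\in\overline{\P_n^q}(\R_{>0})\ \Rightarrow\ \corr\boxtimes_{n,q}(p\boxplus_{n,q}r)\in\P_n^q(\R_{>0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:walsh}, identity \eqref{eq:conj}, and Proposition~\ref{prop:backward} show that, for any $p,r\in\P_n$,
\begin{equation}\label{eq:core}
\B p,\ \B r\in\P_n(\R)\quad\Longrightarrow\quad\G(p\boxplus_{n,q}r)\in\P_n^q(\R).
\end{equation}
Together with Corollary~\ref{cor:forward}, this proves (i).

For (ii), it remains to exclude zeros in $(-\infty,0]$. We may assume that $p(0),r(0)>0$ and $\deg p+\deg r\ge n$. In the notation \eqref{eq:coeff}, we then have $(-1)^ia_i>0$ for $0\le i\le\deg p$ and $(-1)^jb_j>0$ for $0\le j\le\deg r$. By \eqref{eq:qadd},
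\[
(-1)^{n+m}c_m>0,\qquad 0\le m\le\deg p+\deg r-n .
\]
Hence $(-1)^n\G(p\boxplus_{n,q}r)$ is positive on $(-\infty,0]$.
\end{proof}

\subsection{Preservation of interlacing}\

Proposition~\ref{prop:signs} needs only one progression that separates the zeros. This leaves room for an additional zero in an arbitrary position.

\begin{lemma}\label{lem:extra}
If $u\in\P_{n-1}^q(\R)$, $\mu\in\R$, and $f(x)=(x-\mu)u(x)$, then $\B f\in\P_n(\R)$.
\end{lemma}

\begin{proof}
Perturbing $u$ as in Corollary~\ref{cor:forward}, and moving $\mu$ slightly, we may assume that $f(0)\ne0$ and $u(\mu)\ne0$. By symmetry, let $\mu>0$. Let $(\alpha,\beta)$ be the component of $\{x>0:u(x)\ne0\}$ that contains $\mu$, where $0\le\alpha<\beta\le\infty$. Since $\alpha<q\beta$, we can choose
\[
\max(\mu,\alpha/q)<\xi<\min(\mu/q,\beta)
\]
such that no $\xi q^m$ is a zero of $f$. Then $\alpha<q\xi<\mu<\xi<\beta$, so each interval $(\xi q^{m+1},\xi q^m)$ contains at most one zero of $f$. By Proposition~\ref{prop:signs}, $Z(\B f)\ge Z(f)$. The negative zeros of $f$ are $q$-separated and are treated as in Corollary~\ref{cor:forward}.
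\end{proof}

We combine this with the standard partial fraction method, which is also used in \cite{Lamprecht}. If $p$ has degree $d\ge1$ and simple real zeros $\lambda_1<\dots<\lambda_d$, then $p\prec g$ if and only if, for one choice of the sign,
\begin{equation}\label{eq:pf}
\pm\frac{g(x)}{p(x)}=\gamma_0+\sum_{j=1}^d\frac{\gamma_j}{x-\lambda_j},\qquad\gamma_0\le0,\quad\gamma_1,\dots,\gamma_d>0 .
\end{equation}
Indeed, the residues $g(\lambda_j)/p'(\lambda_j)$ have a common sign exactly when the values $g(\lambda_j)$ alternate in sign. With positive residues, the right-hand side has a zero between any two consecutive poles. It has one more zero, to the right of $\lambda_d$ or to the left of $\lambda_1$, when $\gamma_0<0$ or $\gamma_0>0$, respectively.

The next statement is \cite[Theorem 4.9]{MMP}. The assumption on the degrees only ensures that there are zeros to interlace.

\begin{theorem}[Preservation of interlacing]
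Let $p,r\in\P_n^q(\R)$ with $\deg p+\deg r>n$, and let $g\in\P_n(\R)$. Then
\[
p\prec g\quad\Longrightarrow\quad\G(p\boxplus_{n,q}r)\prec\G(g\boxplus_{n,q}r).
\]
\end{theorem}

\begin{proof}
We may assume that $p$ and $r$ are monic and that \eqref{eq:pf} holds with the plus sign. Put $Lf:=\G(f\boxplus_{n,q}r)$ and $s:=n-\deg r$, so that $s<d=\deg p$. On polynomials of degree at least $s$, the operator $L$ lowers the degree by $s$ and preserves the sign of the leading coefficient.

Let $p_j:=p/(x-\lambda_j)$ and $\varphi_j:=Lp_j/Lp$. For real $t$ we have $p-tp_j=(x-\lambda_j-t)p_j$. By Corollary~\ref{cor:forward}, Lemma~\ref{lem:extra}, and \eqref{eq:core}, the nonzero polynomials $Lp_j$ and $Lp-tLp_j$ are real-rooted. Hence $\varphi_j$ has no poles and takes no real values in the open upper half-plane. At infinity it behaves like a positive multiple of $1/x$, so $\operatorname{Im}\varphi_j<0$ throughout that half-plane. Inspecting the leading Laurent term at a real pole, we see that the pole is simple and has a positive residue. Thus
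\[
\varphi_j(x)=\sum_i\frac{\rho_{ij}}{x-\sigma_i},\qquad\rho_{ij}\ge0,
\]
where the $\sigma_i$ are the distinct zeros of $Lp$.

The polynomials $p_j$ span $\P_{d-1}$, which contains $x^s$, and $L[x^s]$ is a nonzero constant. Therefore $1/Lp$ is a linear combination of the $\varphi_j$. Consequently, the zeros of $Lp$ are simple, and for each $i$ at least one $\rho_{ij}$ is positive. Since $g=\gamma_0p+\sum_j\gamma_jp_j$, we get
\[
\frac{Lg(x)}{Lp(x)}=\gamma_0+\sum_i\frac{\sum_j\gamma_j\rho_{ij}}{x-\sigma_i}.
\]
This is again of the form \eqref{eq:pf}, so $Lp\prec Lg$.
\end{proof}

\appendix

\section{Proof of Walsh's theorem}\label{app:walsh}

We recall the classical argument based on Laguerre's polar derivative; see \cite{RS} for background. Let $\C_+$ be the open upper half-plane.

\begin{proof}[Proof of Lemma~\ref{lem:walsh}]
Replacing $S$ by $(1+\varepsilon y)^{n-\deg S}S$ and letting $\varepsilon\to0$, we may assume that $\deg S=n$. Fix $z\in\C_+$. Since $P\boxplus_nS$ is real, it suffices to show that
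\[
W_n(P,S):=\sum_{k=0}^nP^{(k)}(z)\,S^{(n-k)}(0)\ne0 .
\]
We prove this by induction on $n$, for all complex polynomials $P$ of degree at most $n$ without zeros in $\C_+$. The case $n=0$ is clear.

For $n\ge1$, write $S(y)=(y-\mu)\widetilde S(y)$, and put
\[
\zeta:=z-\mu\in\C_+,\qquad\widetilde P(y):=nP(y)+(\zeta-y)P'(y).
\]
Then $\deg\widetilde P\le n-1$, and the identities
\[
\widetilde P^{(k)}(z)=(n-k)P^{(k)}(z)-\mu P^{(k+1)}(z),\qquad S^{(j)}(0)=j\widetilde S^{(j-1)}(0)-\mu\widetilde S^{(j)}(0)
\]
give $W_n(P,S)=W_{n-1}(\widetilde P,\widetilde S)$. It remains to check that $\widetilde P(y)\ne0$ for $y\in\C_+$.

Let $w_1,\dots,w_n$ be the zeros of $P$, completed by $\infty$ if $\deg P<n$. They lie in $\Omega:=\{\operatorname{Im}w\le0\}\cup\{\infty\}$, and
\[
\frac{\widetilde P(y)}{P(y)}=\sum_{i=1}^nT(w_i),\qquad T(w):=\frac{\zeta-w}{y-w},\quad T(\infty):=1 .
\]
Since $y,\zeta\notin\Omega$, the set $T(\Omega)$ is a closed disk, or a single point, that does not contain $0$. By convexity, the sum is nonzero.
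\end{proof}

\end{document}
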